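# A Direct-Detection Floor for Scalar–Fermion Two-Component Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider dark matter (DM) made of a Higgs-portal scalar $\varphi$ and a Majorana fermion $\nu$, joined by a CP-conserving Yukawa coupling to a heavier fermion. The viable parameters of this model have so far been located by numerical scans. We derive closed-form lower bounds on the solutions of its coupled Boltzmann equations, for both mass orderings and any conversion rate. We also show that the conversion $\varphi\varphi\to\nu\nu$, which removes scalars, forces a minimum one-loop $\nu$–nucleon cross section. Together these results give a floor on the total recoil rate that depends on neither the Yukawa coupling nor the heavy fermion mass. At leading order the floor exceeds the LZ limit for all scalar masses from 65 GeV to about 20 TeV, even if the two species are only part of the DM.

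## I. Introduction

Cosmic microwave background data fix the DM density at [1]

$$\Omega_{DM}h^2=0.120\pm0.001 . \tag{1}$$

The simplest thermal candidate, a real scalar coupled through the Higgs portal, is now excluded by LZ [2] below about 20 TeV, apart from the Higgs resonance [3]. A second stable species might seem to help. Lowering the scalar fraction by raising the portal coupling gains nothing, because scattering grows in proportion [4]. Conversion into a secluded partner, however, lowers the fraction at fixed portal coupling.

Such conversions have been studied numerically and with approximate formulae [5–8]. Bhattacharya, Drozd, Grzadkowski and Wudka [9] introduced a minimal scalar–fermion example. They solved it approximately for a heavier fermion, and only numerically for a lighter one. Their scan, made at a single value of the mediator mass gap, found that XENON100 allows $m_\varphi\simeq m_h/2$ and $m_\varphi\gtrsim3$ TeV. A further window at 130–140 GeV appears if loop-induced scattering is omitted. Ghorbani [10] recently reported that the off-resonance exclusion persists for Dirac fermions. The scan described there covers masses below 1 TeV and couplings below 2, and is devoted to the regime of three stable species.

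A scan cannot rule out that some combination of strong conversion, small mass splitting and mediator mass escapes detection. Here we show that none does. If the fermion is heavier, it cannot deplete the scalar. If it is lighter, it can suppress the total signal by at most a factor of about $2m_\nu/(2.9\ \mathrm{TeV})$, which is not enough. The result is the floor (22). It replaces the 3 TeV bound of [9] by 20 TeV and holds for every Yukawa coupling and every mediator mass in the two-component regime.

Sec. II defines the model. Sec. III bounds the solutions of the Boltzmann equations (BEQs), Sec. IV imposes (1), and Sec. V derives the floor. Sec. VI concludes. The cross sections are bounded in two appendices.

## II. The scalar–fermion model

### A. Fields and interactions

The model of [9] adds a real scalar $\varphi$ and Majorana fermions $\nu,\nu_h$ to the Standard Model (SM). Their masses are $m_\varphi,m_\nu,M$. A $\mathbb Z_2\times\mathbb Z_2$ symmetry allows the interactions

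$$\mathcal L_{\rm int}=-\lambda_xH^\dagger H\varphi^2+g\,\varphi\,\bar\nu_h\Gamma\nu ,\qquad \Gamma=1\ \text{ or }\ i\gamma_5 . \tag{2}$$

Ref. [9] takes $\Gamma=1$. The other CP-conserving choice is equivalent to $M\to-M$. We treat both, with upper signs for $\Gamma=1$, and write $M_\pm=M\pm m_\nu$. For $M>m_\varphi+m_\nu$ the heavy fermion decays, leaving two DM components.

### B. Theoretical constraints

We adopt the stability, symmetry and unitarity conditions of [9]:

$$-0.74<\lambda_x<\min\left(m_\varphi^2/v^2,\ 4\pi\right). \tag{3}$$

We consider

$$m_\varphi\ge65\ \mathrm{GeV},\qquad m_\nu\ge1\ \mathrm{GeV},\qquad M>m_\varphi+m_\nu ,\qquad g\ \text{arbitrary}. \tag{4}$$

The inputs are $v=246$, $m_h=125$, $m_W=80.4$, $m_Z=91.2$ and $m_t=173$ GeV.

As in [9], we use tree-level annihilation, kinetic equilibrium, Maxwell–Boltzmann statistics, thermal initial conditions and standard cosmology. Each scattering amplitude is taken at its lowest nonvanishing order. Within this framework no freeze-out approximation is made. All numbers below come from evaluating the displayed formulae.

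## III. Dark matter density and the Boltzmann equations

Let $Y_i$ be the number density divided by the entropy density, and let $a=\langle\sigma_{\varphi\varphi\to SM}v\rangle$ and $b=\langle\sigma_{\varphi\varphi\to\nu\nu}v\rangle$. The BEQs are

$$
\begin{aligned}
Y_\varphi'&=-a\,\big[Y_\varphi^2-(Y_\varphi^{eq})^2\big]-b\,\big[Y_\varphi^2-\rho^2Y_\nu^2\big],\\
Y_\nu'&=b\,\big[Y_\varphi^2-\rho^2Y_\nu^2\big].
\end{aligned}\tag{5}
$$

A prime denotes $d/d\tau$, where $d\tau=-\sqrt{\pi/45}\,g_*^{1/2}M_{Pl}\,dT$ [11]. We bound the SM degrees of freedom by $g_*^{1/2}\le11$ and $h_{\rm eff}\le106.75$. Hence

$$d\tau\le\Lambda\,|dT|,\qquad \Lambda=3.55\times10^{19}\ \mathrm{GeV}.$$

With $r=m_\varphi/m_\nu$ and $x=m_\nu/T$, the ratio of equilibrium yields is

$$\rho=\frac{Y_\varphi^{eq}}{Y_\nu^{eq}}=\frac{r^2K_2(rx)}{2K_2(x)} .$$

The function $q=K_1/K_2$ is the thermal average of $m/E$, and it increases with its argument. Since $d\ln\rho/dx=q(x)-rq(rx)$, the ratio $\rho$ is non-decreasing in time for $r\le1$ and decreasing for $r>1$.

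Appendix A shows that at all temperatures

$$a\le\bar\sigma\equiv\frac{F\lambda_x^2}{4\pi m_\varphi^2}. \tag{6}$$

Here

$$
F=\begin{cases}1.35+(0.61+\ell)^2,& m_\varphi\le1\ \mathrm{TeV},\\ 1.1,& m_\varphi>1\ \mathrm{TeV},\end{cases}
\qquad \ell=\frac{2|\lambda_x|v^2}{2\bar m^2-m_h^2}, \tag{7}
$$

and $\bar m=\max(m_\varphi,m_h)$. For $\epsilon=r-1>0$ and $T\le m_\varphi/30$ it also shows that

$$b\le\sigma_*\left(2\epsilon+2.2\,\frac{T}{m_\varphi}\right)^{3/2},\qquad \sigma_*=\frac{g^4M_\pm^2}{2\pi M^4}. \tag{8}$$

### A. Bounding the solutions

The usual late-time estimate integrates $(1/Y)'\simeq\langle\sigma v\rangle$ [11]. We turn it into an exact inequality for the coupled system by applying it to minima of suitable combinations of the yields. A minimum of finitely many $C^1$ functions is locally Lipschitz, and almost everywhere it has the derivative of the function that attains it. It therefore suffices to check each branch.

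First define

$$\bar Y_i=\frac{h_{\rm eff}}{106.75}\,Y_i^{eq}=\frac{45\,\zeta_i}{4\pi^4\cdot106.75}\,x_i^2K_2(x_i),\qquad x_i=\frac{m_i}{T},$$

with $\zeta_\varphi=1$ and $\zeta_\nu=2$. These functions decrease in time, and their ratio is $\rho$. We claim that

$$Y_i\ge\bar Y_i . \tag{9}$$

Indeed, suppose $\theta=\min_iY_i/\bar Y_i<1$. For the species attaining the minimum, every term in (5) is non-negative, so $\theta$ cannot decrease. Since $\theta\ge1$ initially, it never falls below 1.

Now fix $X\ge20$, and let $T_1$ be the lighter DM mass divided by $X$. Yields without an argument denote present values.

#### 1. Case A ($m_\nu\ge m_\varphi$)

Let $V=\min(Y_\varphi,\rho Y_\nu)$. On the first branch conversion adds scalars, so $V'\ge-aV^2$. On the second, $Y_\nu'\ge0$ and $\rho'\ge0$, so $V'\ge0$. Thus $(1/V)'\le a$, and

$$\frac1{Y_\varphi}\le\frac1{\bar Y_\varphi(T_1)}+\Lambda T_1\bar\sigma . \tag{10}$$

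The same proof, with $V=Y_\varphi^{eq}\min_i(Y_i/Y_i^{eq})$, covers any number of heavier secluded species with arbitrary pair conversions.

#### 2. Case B ($m_\nu<m_\varphi$)

The representation

$$K_2(x)\propto x^{-1/2}e^{-x}\int_0^\infty e^{-u}u^{3/2}(1+u/2x)^{3/2}du$$

shows that $x^{1/2}e^xK_2$ decreases and $x^2e^xK_2$ increases. Therefore

$$\tfrac12e^{-\epsilon x}\le\rho\le\tfrac12e^{-y},\qquad y=\epsilon(x-\tfrac32).$$

By convexity, $(1+\rho)/\rho^2\ge4e^{2y}+2e^y\ge6e^{5y/3}$. Also $5y/3\ge3\epsilon x/2$ for $x\ge15$. Setting $\delta=\frac32X\epsilon$, we obtain for $x\ge X$

$$\frac{\rho^2}{1+\rho}\le\frac16e^{-\delta x/X}. \tag{11}$$

*The fermion.* Let

$$W=\min\left(Y_\nu,\ \frac{Y_\varphi+Y_\nu}{1+\rho}\right).$$

The first branch applies when $Y_\varphi\ge\rho Y_\nu$, and then $W'\ge0$. On the second branch $Y_\varphi\le\rho W$. There the conversion terms cancel in $Y_\varphi+Y_\nu$, and $\rho'\le0$. In both cases

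$$(1/W)'\le\frac{a\rho^2}{1+\rho}. \tag{12}$$

By (9), $W(T_1)\ge\bar Y_\nu(T_1)$. To integrate (12) we use (11) and

$$\int_1^\infty \frac{e^{-\delta u}}{u^2}du\le\frac{e^{-\delta}}{1+\delta},$$

which follows from $-\partial_u(e^{-\delta u}/u)\ge(1+\delta)e^{-\delta u}/u^2$. The result is

$$\frac1{Y_\nu}\le\frac1{\bar Y_\nu(T_1)}+\frac{\Lambda T_1\bar\sigma}{R},\qquad R=6(1+\delta)e^\delta . \tag{13}$$

This has the form of a coannihilation estimate [12], but it holds for any conversion rate.

*The scalar.* Ref. [9] noticed a stage in which the scalars have left equilibrium but are still replenished by the fermions. That stage prevented an accurate analytical treatment there. To control it, define

$$\rho_2=\tfrac16e^{-\delta},\qquad T_2=\frac{\epsilon\, m_\nu}{1+\delta}=\frac{2\delta}{3(1+\delta)}\,T_1 .$$

For $T_2\le T\le T_1$ we have $\rho^2/(1+\rho)\le\rho_2\le\rho$. The left inequality is (11), and the right one follows from $\rho\ge\frac12e^{-1-\delta}$.

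On this interval put $V=\min(Y_\varphi,\rho_2W)$. On the first branch $Y_\varphi\le\rho_2W\le\rho Y_\nu$, so conversion adds scalars and $(1/V)'\le a$. On the second branch (12) gives the same inequality. Moreover $V(T_1)\ge\rho_2\bar Y_\nu(T_1)$.

Below $T_2$ we simply use $(1/Y_\varphi)'\le a+b$. There $T\le m_\varphi/30$ and $T_2/m_\varphi\le\epsilon\le\delta/30$, so (8) gives

$$\int_0^{T_2}b\,dT\le\sigma_*\epsilon^{3/2}T_2\int_0^1(2+2.2u)^{3/2}du\le\sigma_*T_1J,\qquad J=\frac{\delta^{5/2}}{44(1+\delta)} .$$

The $u$ integral is less than $5.55$. Joining the two intervals,

$$\frac1{Y_\varphi}\le\frac{6e^\delta}{\bar Y_\nu(T_1)}+\Lambda T_1(\bar\sigma+J\sigma_*). \tag{14}$$

The important feature of (14) is that conversion enters only through temperatures below $T_2$.

## IV. Relic abundance

Eq. (1) corresponds to a DM mass per unit entropy $\omega=4.4\times10^{-10}$ GeV. Define $\xi_i=m_iY_i/\omega$. We require only $\xi_\varphi+\xi_\nu\le1$. Put

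$$\sigma_0=\frac{0.97X}{\Lambda\omega}\ge1.24\times10^{-9}\,\frac X{20}\ \mathrm{GeV}^{-2}.$$

Take $X=20$ for now. At $x_i=20$ one has $\bar Y_i>2.73\times10^{-10}\zeta_i$.

In case A this gives $Y_\varphi/\bar Y_\varphi(T_1)<0.03$, so (10) implies

$$\xi_\varphi\ge\sigma_0/\bar\sigma\qquad\text{(case A)}. \tag{15}$$

In case B we first need a lower bound on $m_\nu$. Appendix A gives $\bar\sigma<4.4\times10^{-4}\ \mathrm{GeV}^{-2}$, so $\bar\sigma/\sigma_0<3.55\times10^5$. Also $Y_\nu/\bar Y_\nu(T_1)<0.81\ \mathrm{GeV}/m_\nu\le0.81$. Then (13) requires $R<1.82\times10^6$, that is $\delta<10.3$, and hence $m_\nu>48$ GeV.

It follows that $Y_\nu/\bar Y_\nu(T_1)<0.03$. Using (13) again,

$$\frac{0.97}{Y_\nu}\le\frac{\Lambda T_1\bar\sigma}{R}.$$

The first term of (14) is then at most $0.03R/Y_\nu\le(0.03/0.97)\Lambda T_1\bar\sigma$. We conclude that

$$\xi_\nu\ge\frac{R\sigma_0}{\bar\sigma},\qquad \frac{\xi_\varphi}{m_\varphi}\ge\frac{\sigma_0}{m_\nu(\bar\sigma+J\sigma_*)}\qquad\text{(case B)}. \tag{16}$$

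In particular $\bar\sigma\ge R\sigma_0$, so $\delta<8.8$ and

$$m_\varphi/m_\nu<1.3,\qquad m_\nu>50\ \mathrm{GeV}. \tag{17}$$

Thus the observation of [9] that the fermion cannot be much lighter than the scalar holds for all $g$ and $M$.

For $m_\varphi\ge10$ TeV we may instead take $X=25$. At $x_i=25$ one has $\bar Y_i>2.5\times10^{-12}\zeta_i$, so the ratios $Y_i/\bar Y_i(T_1)$ used above are again below $0.03$. Eqs. (15) and (16) then hold with $\sigma_0$ larger by a factor $1.25$.

## V. Direct detection

For heavy DM the recoil rate is proportional to

$$S=\frac{\xi_\varphi\sigma_{\varphi N}}{m_\varphi}+\frac{\xi_\nu\sigma_{\nu N}}{m_\nu}.$$

Both species scatter through Higgs exchange:

$$\sigma_{\varphi N}=\frac{\lambda_x^2f_N^2m_N^2\mu_\varphi^2}{\pi m_\varphi^2m_h^4},\qquad \sigma_{\nu N}=\kappa^2\,\frac{\mu_\nu^2}{\mu_\varphi^2}\,\sigma_{\varphi N}.$$

Here $\mu_i$ are the reduced masses, $m_N=0.939$ GeV and $f_N=0.30$ [13]. The factor $\kappa$ is the one-loop coupling of $\nu$ to the Higgs boson in units of that of $\varphi$. Appendix B shows that in case B, for every $g$ and $M$,

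$$\kappa^2\ge c\,m_\nu^2\sigma_*,\qquad c=\frac{(5-6\ln2)^2}{18\pi^3}>1.267\times10^{-3}. \tag{18}$$

The parameter $\sigma_*$ that depletes the scalars in (16) therefore also makes the fermions visible.

By (17) both masses exceed 50 GeV. Hence $\sigma_{\varphi N}\ge\eta_N\bar\sigma/F$ and $\sigma_{\nu N}\ge\kappa^2\eta_N\bar\sigma/F$, with $\eta_N=1.104\times10^{-9}$. Write

$$\sigma_1=\eta_N\sigma_0\ge5.3\times10^{-46}\,(X/20)\ \mathrm{cm}^2 .$$

In case A, (15) gives

$$S\ge\frac{\sigma_1}{Fm_\varphi}. \tag{19}$$

In case B, put $z=J\sigma_*/\bar\sigma$ and $Q=c\,m_\nu^2\bar\sigma R/J$. Eqs. (16) and (18) give

$$S\ge\frac{\sigma_1}{Fm_\nu}\left[\frac1{1+z}+Qz\right]\ge\frac{\sigma_1}{Fm_\nu}\,\Psi(\sqrt Q),\qquad
\Psi(u)=\begin{cases}2u-u^2,&u\le1,\\1,&u\ge1.\end{cases} \tag{20}$$

The last step minimizes over $z\ge0$, which eliminates $g$ and $M$.

To eliminate the mass splitting, note that

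$$\frac{R^2}{J}=1584\,\frac{(1+\delta)^3e^{2\delta}}{\delta^{5/2}}>7.6\times10^4,\qquad 
\frac RJ=264\,\frac{(1+\delta)^2e^{\delta}}{\delta^{5/2}}>2650 .$$

The minima lie at the positive roots of $4\delta^2+5\delta=5$ and $2\delta^2+\delta=5$, respectively. The first inequality and $\bar\sigma\ge R\sigma_0$ give

$$\sqrt Q\ge m_\nu/m_*,\qquad m_*=2.9\ \mathrm{TeV}. \tag{21}$$

*Heavy scalars.* For $m_\varphi>1$ TeV we have $F=1.1$. Since $\Psi\le1$ and $\Psi(u)/u$ is non-increasing, both (19) and (20) imply $S\ge\sigma_1\Psi(m_\varphi/m_*)/(1.1\,m_\varphi)$.

*Light scalars.* For $m_\varphi\le1$ TeV, $F$ depends on $\lambda_x$, and Appendix A gives $Fm_\varphi<5300$ GeV. In case A this yields $S\ge1.0\times10^{-49}\ \mathrm{cm^2/GeV}$.

In case B we use (21) together with the bound on $R/J$ and $|\lambda_x|/m_\varphi\ge\ell m_h/(2v^2)$:

$$\frac{\sqrt Q}{Fm_\nu}\ge\max\left(\frac{3.44}{F},\ \frac{5.3\,\ell}{\sqrt F}\right)\frac{10^{-4}}{\mathrm{GeV}}\ge\frac{1.4\times10^{-4}}{\mathrm{GeV}} .$$

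For the last inequality, the first entry decreases with $\ell$, the second increases, and both exceed $1.4$ at $\ell=0.41$. Let $u_0=1.4\times10^{-4}Fm_\nu/\mathrm{GeV}$, so that $u_0<0.75$. Then $\Psi(\sqrt Q)\ge\Psi(u_0)\ge1.25u_0$, and (20) gives $S\ge9.2\times10^{-50}\ \mathrm{cm^2/GeV}$.

We have proved the following. **Every point satisfying (3) and (4) that does not overproduce DM obeys**

$$
S\ \ge\ \begin{cases}
9\times10^{-50}\ \mathrm{cm^2/GeV}, & 65\ \mathrm{GeV}\le m_\varphi\le1\ \mathrm{TeV},\\[4pt]
\dfrac{4.8\times10^{-46}\ \mathrm{cm^2}}{m_\varphi}\,\Psi\!\left(\dfrac{m_\varphi}{2.9\ \mathrm{TeV}}\right), & 1\ \mathrm{TeV}<m_\varphi<10\ \mathrm{TeV},\\[8pt]
\dfrac{6.0\times10^{-46}\ \mathrm{cm^2}}{m_\varphi}, & m_\varphi\ge10\ \mathrm{TeV}.
\end{cases}\tag{22}
$$

To compare with LZ we use the customary criterion $\sum_i\xi_i\sigma_{iN}/\sigma_{\rm lim}(m_i)\le1$ [14], with local fractions equal to the cosmological ones. It is well suited here: in case A only the scalar signal was used, and in case B the masses differ by less than 30%.

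We represent the 90% C.L. curve [2] by rounded values. These are $\sigma_{\rm lim}/m\lesssim5\times10^{-50}\ \mathrm{cm^2/GeV}$ for $m\ge50$ GeV, and $\sigma_{\rm lim}/m\simeq3\times10^{-50}\ \mathrm{cm^2/GeV}$ above about 200 GeV, continued linearly to large mass. The floor lies above this limit for

$$65\ \mathrm{GeV}\le m_\varphi\lesssim20\ \mathrm{TeV}. \tag{23}$$

At $m_\varphi\ge20$ TeV, (15) and (16) require $\lambda_x>2.6$ in case A and $\lambda_x>6.5$ in case B. A lighter fermion is thus excluded at every scalar mass above 65 GeV unless the portal is very strongly coupled.

The floor also holds for Dirac fermions, as in [10], when the heavier one is unstable. This case amounts to two identical Majorana copies, so $\rho$ is halved and $\sigma_*$ doubled. The proof goes through with $R\to\frac{10}3R$, $\rho_2\to\frac1{20}e^{-\delta}$ and $c\to c/2$. Both lower bounds on $Q$ become stronger.

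## VI. Conclusions

We have replaced the parameter scan of the minimal scalar–fermion model by inequalities valid for both mass orderings. A heavier fermion cannot deplete the scalar. A lighter one can, but the coupling responsible induces fermion–nucleon scattering, and the sum of the two signals has a minimum that is independent of the Yukawa coupling and the mediator mass. The 130–140 GeV window and the region from 3 TeV to about 20 TeV found in [9] are closed. Above the Higgs resonance, the second component does not lower the mass bound of the one-component singlet [3].

The scope of the result is as follows.

- Eq. (22) is an exact consequence of the leading-order equations. The endpoint of (23) inherits the uncertainties of $f_N$, the halo model and higher orders. Departures from kinetic equilibrium [15] are not included.
- We make no claim for $m_\varphi<65$ GeV, or for three stable species, where [10] finds viable points.
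- As in [9], the loop-induced $p$-wave annihilation $\nu\nu\to$ SM is omitted. It can be important near $2m_\nu=m_h$.
- CP conservation is needed for (18), as Appendix B shows.

## Appendix A: Dark matter annihilation

Write $v_{cm}=2\sqrt{1-4m_\varphi^2/s}$. The Møller velocity is $v_{cm}\,s/(4E_1E_2)\le v_{cm}$. It therefore suffices to bound $\sigma v_{cm}$.

### 1. Annihilation into SM particles

The tree-level result [9,16] can be written

$$\sigma v_{cm}=\frac{\lambda_x^2}{\pi s}\left[G+\tfrac14\beta_h\,\overline{\mathcal A^2}\right],\qquad
G=\frac{s^2}{(s-m_h^2)^2}\Big[\tfrac12f(w_W)+\tfrac14f(w_Z)+\sum_fN_fw_f\beta_f^3\Big].$$

Here $w_i=m_i^2/s$, $\beta_i=\sqrt{1-4w_i}$, and $f(w)=\sqrt{1-4w}\,(1-4w+12w^2)\le\sqrt{1-4w}$. Only open channels are included, and the bar is an angular average. Dropping the Higgs width only increases $G$. The $hh$ amplitude is

$$\mathcal A=\mathcal A_0-2\lambda_xv^2P,\qquad \mathcal A_0=\frac{s+2m_h^2}{s-m_h^2},\qquad P=\frac1{m_\varphi^2-t}+\frac1{m_\varphi^2-u}.$$

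*Bound on $G$.* For $\eta=m_h^2/m_{W,Z}^2$,

$$\max_w\frac{\sqrt{1-4w}}{(1-\eta w)^2}=\eta^{-1/2}\left(\frac3{4-\eta}\right)^{3/2}.$$

The $W$ and $Z$ terms are therefore at most $0.840$ and $0.307$. The top term is at most $0.1395\times1.323<0.185$, from the maximum of $3w(1-4w)^{3/2}$ and the threshold value of the prefactor.

The light fermions have $\sum N_fm_f^2<62\ \mathrm{GeV}^2$. They contribute less than $0.016$ above the $WW$ threshold, and less than $0.65$ for all $\sqrt s\ge130$ GeV. Hence $G<1.35$.

*Bound on the $hh$ term.* The function $\beta_h\mathcal A_0^2$ peaks at $2w_h^2-13w_h+2=0$, where it is below $1.483$. Kinematics gives

$$0<P\le\frac{s-2m_h^2}{m_\varphi^2(s-4m_h^2)+m_h^4}.$$

The right side is monotonic in $s$. For $s\ge4\bar m^2$ it lies between $2/(2\bar m^2-m_h^2)$ and $1/m_\varphi^2$. The second value is the larger only if $m_\varphi<m_h/\sqrt2$, and then $(2m_\varphi/\sqrt s)/m_\varphi^2\le1/(m_\varphi m_h)<2/m_h^2$. In all cases

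$$\frac{2m_\varphi}{\sqrt s}\,P\le\frac{2}{2\bar m^2-m_h^2}.$$

It follows that $(4m_\varphi^2/s)\,\beta_h\mathcal A^2/4\le(0.61+\ell)^2$, which proves the first line of (7).

For $m_\varphi>1$ TeV, $f\le1$ gives $G<0.78$. Eq. (3) gives $-1.02<\mathcal A<1.11$, on treating the two signs of $\lambda_x$ separately. This proves the second line.

*Size of $F$ and $\bar\sigma$.* By (3), $|\lambda_x|v^2\le\max(m_\varphi,212\ \mathrm{GeV})^2$. If $\bar m\ge212$ GeV, then $\ell<1.22$ and $F<4.7$. Otherwise $\ell<5.76\,m_h^2/\bar m^2$, so $F<42$. The resulting bound on $F\bar m$ is convex in $\bar m$ and is largest at $\bar m=m_h$. Thus $Fm_\varphi<5300$ GeV for $m_\varphi\le1$ TeV.

If $|\lambda_x|\le0.74$, then $\bar\sigma<4.4\times10^{-4}\ \mathrm{GeV}^{-2}$ follows from $F<42$ and $m_\varphi\ge65$ GeV. If $\lambda_x>0.74$, then (3) gives $\lambda_x^2/(4\pi m_\varphi^2)<1/v^2$ and $F<4.7$, so the same bound holds.

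### 2. Conversion in case B

In the centre-of-mass frame let $k$ and $p\ge k$ be the scalar and fermion momenta, and let $E^2=m_\nu^2+p^2=m_\varphi^2+k^2$. Put $w=\cos^2\vartheta$, where $\vartheta$ is the scattering angle, and $D=M^2+p^2+k^2$. For $\Gamma=1$ the $t$- and $u$-channel graphs give

$$\mathcal M=\frac{2g^2\ \bar u\left[M_+D-2pk\cos\vartheta\ \gamma\!\cdot\! n\right]v}{D^2-4p^2k^2w},\qquad n=(0,\mathbf k).$$

Summing over spins, for either choice of $\Gamma$,

$$\sum|\mathcal M|^2=32g^4p^2\,\frac{(M_\pm D\mp2m_\nu k^2w)^2+4k^4E^2w(1-w)}{(D^2-4p^2k^2w)^2}.$$

Let $D_1=D+2k^2$. Since $M>2m_\nu$, we have $M_\pm\ge M/2\ge m_\nu$. The numerator of the fraction is therefore at most $M_\pm^2D_1^2+4k^4E^2(1-w)$. For the denominator,

$$D^2-4p^2k^2w\ge M^2D_1+4p^2k^2(1-w).$$

Squaring and multiplying by $M_\pm^2/M^4$ gives at least $M_\pm^2D_1^2+2D_1p^2k^2(1-w)$. This exceeds the numerator because $D_1p^2\ge2k^2E^2$. The fraction is thus at most $M_\pm^2/M^4$, and

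$$\sigma v_{cm}=\frac{p}{64\pi E^3}\,\overline{\textstyle\sum|\mathcal M|^2}\le\sigma_*\left(\frac pE\right)^3\le\sigma_*\left(2\epsilon+\frac{k^2}{m_\varphi^2}\right)^{3/2}.$$

In the plasma frame $k\le|\mathbf k_1-\mathbf k_2|/2$. With Bessel functions evaluated at $m_\varphi/T$, the thermal moments are $\langle\mathbf k_1^2\rangle=3m_\varphi TK_3/K_2$ and $\langle\mathbf k_1^4\rangle=15m_\varphi^2T^2K_4/K_2$. Hence

$$\langle k^4\rangle\le\frac{15}8m_\varphi^2T^2\left(\frac{K_4}{K_2}+\frac{K_3^2}{K_2^2}\right).$$

For $m_\varphi/T\ge30$, the recurrence relation and $K_1<K_2$ give $K_3/K_2<1.134$ and $K_4/K_2<1.227$. So $\langle k^4\rangle^{1/2}<2.2\,m_\varphi T$, and the Hölder and Minkowski inequalities yield (8).

## Appendix B: Fermion–nucleon scattering

Loop-induced scattering of singlet fermions was computed in [9,10,17]. We fix its normalization with the Higgs low-energy theorem [18]: at zero momentum transfer, the Higgs coupling of a particle is the derivative of its mass with respect to $v$.

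The one-loop mass shift is, up to terms independent of $m_\varphi$,

$$\Delta m_\nu=\frac{g^2}{16\pi^2}\int_0^1dz\,(\pm M+zm_\nu)\ln\Delta,\qquad \Delta=zm_\varphi^2+(1-z)M^2-z(1-z)m_\nu^2 .$$

It depends on $v$ only through $m_\varphi$. Therefore

$$|\kappa|=\left|\frac{\partial m_\nu}{\partial m_\varphi}\right|=\frac{g^2m_\varphi}{8\pi^2}\int_0^1dz\,\frac{z(M\pm zm_\nu)}{\Delta}.$$

The loop function is that of [9], but our amplitude is four times the one printed in its Appendix B. As a check, for large $M$ the operator $g^2\varphi^2\bar\nu\nu/(2M)$ gives $\Delta m_\nu=-g^2\langle\varphi^2\rangle/M$. This reproduces our leading logarithm, $\kappa\simeq g^2m_\varphi\ln(M^2/m_\varphi^2)/(8\pi^2M)$.

Let $\alpha=m_\nu/M\le1/(1+r)\le1/2$. Then

$$\frac{\kappa^2}{\sigma_*}=\frac{m_\varphi^2I^2}{32\pi^3},\qquad I=\int_0^1dz\,\frac{1\pm\alpha z}{1\pm\alpha}\ \frac{z}{1-z+\alpha^2z(r^2-1+z)} .$$

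The first factor is at least $(2+z)/3$ for either sign. The last denominator increases with $\alpha$, so it is at most

$$\left(1-\frac z{1+r}\right)^2\le\left(\frac{2r}{1+r}\right)^2\left(1-\frac z2\right)^2\le r\left(1-\frac z2\right)^2 .$$

Consequently

$$I\ge\frac4{3r}\int_0^1\frac{z(2+z)}{(2-z)^2}\,dz=\frac{4(5-6\ln2)}{3r},$$

which is (18).

With a general CP phase $\chi$, the factor $\pm M$ in the scalar part of the loop becomes $M\cos\chi$. Then $\kappa$ vanishes at

$$\cos\chi=-\frac{m_\nu\int_0^1 z^2\,dz/\Delta}{M\int_0^1 z\,dz/\Delta},$$

while conversion does not. So (18) cannot be extended to arbitrary phases.
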